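\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\MM}{\mathbb M}
\newcommand{\mc}{\mathcal}
\newcommand{\wh}{\widehat}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Product formulas for $K$-theoretic wall-crossing\\ of framed quiver moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}
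\maketitle

\begin{abstract}
Ohkawa and Shiraishi wrote the wall-crossing of $K$-theoretic integrals over framed quiver moduli as a sum over decomposition data, and turned it into an infinite product for the handsaw quiver of type $A_1$.
We obtain the product form for arbitrary quivers and any two chambers, for both the adjoint and the fundamental matter class.
The wall-crossing factor is read off from one series of constant terms, and we prove an integrality theorem for its exponents.
In the presence of relations the adjoint integral needs a correction, which we supply.
As applications, we extend the Kajihara transformation to every quiver with disjoint cycles, and the adjoint transformation to a product over the roots of any graph.
\end{abstract}

\section{Introduction}

\subsection{Framed quiver moduli}

Ohkawa and Shiraishi \cite[Theorems 1.1 and 1.2]{OS} computed the change of $K$-theoretic integrals over framed quiver moduli across one wall.
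Their answer is a sum over decomposition data, whose coefficients they leave unevaluated in general.
For the handsaw quiver of type $A_1$ they reached infinite products for two integrands, the adjoint and the fundamental matter class.
This recovers the transformations of \cite{LSW,HLNR} and of Kajihara \cite{K}; see also \cite{Y}.
Here we prove such product formulas for all quivers.

Let $Q=(Q_0,Q_1,Q_2,\infty)$ be a framed quiver as in \cite{OS}: a finite quiver with a set $Q_2$ of relations and a distinguished vertex $\infty$.
Relations begin and end in $I=Q_0\setminus\{\infty\}$, and we assume that $\infty$ carries no loop.
Let $r_i$ be the number of \emph{framings} $\infty\to i$, and $r'_i$ the number of \emph{co-framings} $i\to\infty$.
The other arrows are called \emph{inner}.
A parameter $\zeta\in\R^I$ is \emph{generic} if $\zeta\cdot d\ne0$ for all non-zero $d\in\Z_{\ge0}^I$.
Then $M^\zeta_Q(d)$ denotes the moduli space of $\zeta$-stable representations of dimension $(1,d)$, with tautological bundles $\mc V_i$ and $\mc V_\infty=\mc O$.

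An arrow or a relation has \emph{weight} $u$ if its matrix entries have torus weight $u$ as functions.
Thus $u_h=\chi_h^{-1}$ in the notation of \cite{OS}.
The weight $u_c$ of a path $c$ is the product of the weights of its arrows.
We write the Euler form of \cite{OS} as
\[
\langle\alpha,\alpha'\rangle=\sum_{h\in Q_1}\alpha_{\out(h)}\alpha'_{\inn(h)}-\rho(\alpha,\alpha')-\sum_{i\in I}\alpha_i\alpha'_i,
\qquad
\rho(\alpha,\alpha')=\sum_{\gamma\in Q_2}\alpha_{\out(\gamma)}\alpha'_{\inn(\gamma)}.
\]
Identifying $d$ with $(0,d)$, we multiply power series in $p=(p_i)_{i\in I}$ by the rule
\[
p^d*p^e=t^{\langle d,e\rangle}p^{d+e}.
\]

Throughout, $\Gamma$ is a framed quiver without relations, whose weights $u_h$ are independent variables unless we specialize them.
Set $A=\sum_dA_dp^d$, where
\begin{equation}\label{defA}
A_d=\frac1{\prod_id_i!}\CT\prod_{i\in I}\frac{\prod_{a\ne b}(1-y_{i,a}/y_{i,b})}{\prod_{a,b}(1-ty_{i,a}/y_{i,b})}
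\prod_{h\text{ inner}}\prod_{a,b}\frac{1-tu_hy_{\out(h),a}/y_{\inn(h),b}}{1-u_hy_{\out(h),a}/y_{\inn(h),b}}.
\end{equation}
Here we expand in $t$ and the $u_h$, and $\CT$ is the constant term in the variables $y_{i,a}$ ($1\le a\le d_i$).
For every $\zeta\in\R^I$, induction on $|d|=\sum_id_i$ gives a unique factorization
\[
A=A^\zeta_+*A^\zeta_0*A^\zeta_-
\]
into series with constant term $1$ whose other monomials $p^d$ satisfy $\zeta\cdot d>0$, $\zeta\cdot d=0$ and $\zeta\cdot d<0$ respectively.
For generic $\zeta,\zeta'$ we put
\[
W^{\zeta,\zeta'}=(A_+^\zeta)^{-1}*A_+^{\zeta'}.
\]
In particular $W^{\zeta,\zeta'}=A$ when $\zeta_i<0<\zeta'_i$ for all $i$.

Let $\beta\in\Z^I_{\ge0}$ be primitive.
We call $\bar\zeta\in\beta^\perp$ \emph{general} if the multiples of $\beta$ are the only dimension vectors orthogonal to it.
Put $g=\langle\beta,\beta\rangle$ and $x=(-1)^gp^\beta$.
Taking powers of $x$ with respect to $*$, we define $\Omega_n$ by
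\begin{equation}\label{defOmega}
A_0^{\bar\zeta}=W(x)=\Exp\Bigl(\sum_{n\ge1}\frac{\Omega_nx^n}{1-t}\Bigr).
\end{equation}
Here $\Exp f=\exp(\sum_{j\ge1}\psi_jf/j)$, and $\psi_j$ raises $t$, the weights and the formal variables to the $j$-th power.
To any given order, $W^{\zeta,\zeta'}$ is the ordered product of the factors $W(x)^{\pm1}$ over the walls crossed (\S\ref{subsec:walls}).

We begin with fundamental matter.
Let $\Gamma[\phi]$ be obtained from $\Gamma$ by adding a loop $\phi_i$ of weight $q^{-1}$ at each $i\in I$, and the relation $\phi_{\inn(h)}h-h\phi_{\out(h)}$ for each inner arrow $h$.
One may add to these relations paths through $\infty$ of the same weight, since this changes no virtual integral.
The handsaw quiver of type $A_1$ and the chainsaw quiver arise when the inner part of $\Gamma$ is a point and an oriented cycle.
Attach a mass $m_h$ to each framing and co-framing, and set
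\[
Z^\zeta_{\rm fund}=\sum_dp^d\,\chi\Bigl(M^\zeta_{\Gamma[\phi]}(d),\ \mc O^{vir}\otimes\bigotimes_{h\text{ not inner}}\wedge_{-m_hu_h}(\mc V_{\out(h)}\otimes\mc V_{\inn(h)}^\vee)\Bigr).
\]
Put $\mu_i=\prod_{h\colon\infty\to i}m_h$ and $\mu'_i=\prod_{h\colon i\to\infty}m_h$.

\begin{thm}\label{thm:fund}
Let $t=q^{-1}$, and use the Euler form of $\Gamma$. For all generic $\zeta,\zeta'$ we have
\[
W^{\zeta,\zeta'}(\mu'p)*Z^{\zeta'}_{\rm fund}=Z^\zeta_{\rm fund}*W^{\zeta,\zeta'}(\mu p).
\]
\end{thm}

Next let $Q$ have arbitrary relations, homogeneous for a torus $\T$ under which every closed path has non-trivial weight.
Let $t$ be a further variable, and write $\chi_t(X)=\chi(X,\wedge_{-t}T^*X)$ for smooth $X$.
The adjoint integral of \cite{OS} is the virtual version
\[
Z^\zeta_d=\chi\bigl(M^\zeta_Q(d),\ \mc O^{vir}\otimes\wedge_{-t}(T^{vir})^\vee\bigr).
\]
For quivers with relations, \cite[Theorem 1.2]{OS} can fail as stated (Example \ref{ex:counter}), so we first correct the integral.
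Let $\wh Q$ be the quiver without relations obtained by replacing each $\gamma\in Q_2$ by an arrow $\gamma^*\colon\inn(\gamma)\to\out(\gamma)$ of weight $1/(tu_\gamma)$.
It carries the usual potential $\Phi=\sum_\gamma\tr(\gamma^*\gamma)$, of weight $t^{-1}$. Put
\[
\wh Z^\zeta_d=t^{-\rho(d,d)}\chi_t\bigl(M^\zeta_{\wh Q}(d)\bigr),\qquad\wh Z^\zeta=\sum_d\wh Z_d^\zeta p^d.
\]
Up to normalization, this is the Nekrasov--Okounkov invariant \cite{NO} of the critical locus of $\Phi$.
We define the series $A$ of $Q$ by taking \eqref{defA} for $\Gamma=\wh Q$, specializing the weights, and replacing $p^d$ by $t^{-\rho(d,d)}p^d$.
From it we form $W^{\zeta,\zeta'}$ and $\Omega_n$ as above, with the Euler form of $Q$.

\begin{thm}\label{thm:adj}
(a) For all generic $\zeta,\zeta'$ we have
\[
W^{\zeta,\zeta'}(t^{r'}p)*\wh Z^{\zeta'}=\wh Z^\zeta*W^{\zeta,\zeta'}(t^rp).
\]
(b) Let $\zeta^\pm$ be generic and sufficiently close to a general $\bar\zeta\in\beta^\perp$, with $\pm\zeta^\pm\cdot\beta>0$. Put $\alpha_k=(1,d-k\beta)$. Then
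\[
\wh Z^{\zeta^+}_d=\sum_{k\ge0}(-1)^{gk}t^{gk(k-1)/2}\,\wh Z^{\zeta^-}_{d-k\beta}\cdot
[x^k]\Exp\Bigl(\sum_{n\ge1}\frac{t^{n\langle\alpha_k,\beta\rangle}-t^{n\langle\beta,\alpha_k\rangle}}{1-t}\,\Omega_nx^n\Bigr).
\]
(c) If all $\gamma^*$ vanish at every critical point of $\Phi$ on $M^\zeta_{\wh Q}(d)$, then $\wh Z^\zeta_d=Z^\zeta_d$.
\end{thm}

Part (b) replaces the sum over decomposition data.
The condition in (c) holds for all quivers without relations, for Nakajima varieties, and for affine Laumon spaces and their duals (Example \ref{ex:smooth}).

A priori $\Omega_n$ has poles when $t$ is a root of unity. The next theorem says that they all cancel.

\begin{thm}\label{thm:int}
Specialize the weights of $\Gamma$ to characters of $\T\times\C^*_t$.
Let $\Phi$ be a linear combination, possibly zero, of traces of inner closed paths of weight $t^{-1}$.
Assume the following, where $c$ runs over the inner closed paths.
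\begin{itemize}
\item[\rm(H1)] Some cocharacter of $\T\times\C^*_t$ is positive on all $u_c$.
\item[\rm(H2)] A critical point of $\Phi$ at which $\tr c=0$ whenever $u_c|_\T\ne1$ is a nilpotent representation.
\end{itemize}
Then, for every wall, all $\Omega_n$ lie in the ring $\mc R$ generated over $\Z$ by the characters of $\T\times\C_t^*$ and by the $(1-u_c)^{-1}$ with $u_c|_\T\ne1$.
\end{thm}

For independent weights and $\Phi=0$ the hypotheses always hold.
So in Theorem \ref{thm:fund}, and in Theorem \ref{thm:adj} without relations, each $\Omega_n$ is a \emph{Laurent polynomial} in $t$.
Expanding it in monomials as $\sum_w\Omega_{n,w}w$, we get
\[
W(x)=\prod_{n\ge1}\prod_w(wx^n;t)_\infty^{-\Omega_{n,w}},\qquad\Omega_{n,w}\in\Z.
\]
With relations, the theorem is applied to $\wh Q$ and its potential. Hypothesis (H2) cannot then be omitted (Remark \ref{rem:sharp}).

We comment on earlier work.
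Harder--Narasimhan factorizations in a twisted power series ring are familiar for motivic invariants \cite{R,ER,KS,Mo}.
Non-abelian localization \cite{TW,HL} was applied to $K$-theoretic wall-crossing by Karpov and Moreira \cite{KM}, who obtain Hall algebra formulas for general integrands.
We use the same tool in \S\ref{sec:framed}.
Kuhn, Liu and Thimm \cite{KLT} prove Joyce-type formulas for equivariant 3-Calabi--Yau categories in terms of implicitly defined semistable invariants, and the shape of Theorem \ref{thm:adj}(a) is the one their theory leads one to expect.
What we add is an explicit factor, common to both classes, together with its integrality and the evaluations below.
Motivic and cohomological integrality theorems are proved in \cite{KS,E,MR,DM}.
Theorem \ref{thm:int} is an equivariant $K$-theoretic counterpart, and its proof does not use them.
It rests on an evaluation at roots of unity, of a kind known for $\C^3$ from \cite{FMR}.

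\subsection{Multiple basic hypergeometric series}

Assume that no two distinct oriented cycles of inner arrows of $\Gamma$ share a vertex.
Let $\mc P$ be the set of non-trivial paths that start at $\infty$ and do not return to it.
Let $k\colon\mc P\to\Z_{\ge0}$ run over the finitely supported functions with $k_{h\pi}\le k_\pi$ whenever $\pi,h\pi\in\mc P$.
A path of length one has a mass, and for longer paths we put $m_{h\pi}=t^{k_\pi}$. Set
\[
F_\Gamma=\sum_k\prod_{\pi\in\mc P}\Biggl(p_{\inn(\pi)}^{k_\pi}
\prod_{\substack{\pi'\in\mc P\\ \inn(\pi')=\inn(\pi)}}\frac{(t^{1-k_\pi}m_{\pi'}u_{\pi'}/u_\pi;t)_{k_\pi}}{(t^{1-k_\pi+k_{\pi'}}u_{\pi'}/u_\pi;t)_{k_\pi}}
\prod_{h\colon\inn(\pi)\to\infty}\frac{(m_hu_hu_\pi;t)_{k_\pi}}{(u_hu_\pi;t)_{k_\pi}}\Biggr).
\]
Almost all factors in a term equal $1$.
Let $\Gamma^{op}$ be the opposite quiver, with the same weights and masses.

\begin{thm}\label{thm:kaji}
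With the Euler form of $\Gamma$, we have
\[
A(\mu'p)*F_{\Gamma^{op}}=F_\Gamma*A(\mu p),
\qquad
A=\prod_{i\in I}\frac1{(p_i;t)_\infty}\prod_C\frac1{(u_Cp_C;u_C)_\infty}.
\]
Here $C$ runs over the inner oriented cycles, $p_C=\prod_{i\in C}p_i$, and the products in $A$ and $F_\Gamma$ are ordinary commutative products.
\end{thm}

For one vertex without a loop, this is the Kajihara transformation in the form of \cite[\S1.3]{OS}.
For one cycle, we get the functional equation for fundamental matter conjectured in \cite[\S1.2]{OS} (Example \ref{ex:chainfund}).

\subsection{Products over root systems}

Let $\Gamma$ be arbitrary again, and take $Q=\Gamma[\phi]$ in Theorem \ref{thm:adj}.
Let $\Delta_+$ be the set of positive roots of the inner part of $\Gamma$, and $\Pi$ its preprojective algebra.
For a primitive root $\beta$, let $X_\beta$ be the moduli space of $\bar\zeta$-stable $\Pi$-modules of dimension $\beta$, for a general $\bar\zeta\in\beta^\perp$.

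\begin{thm}\label{thm:root}
There are rational functions $\Omega_\beta$ of $q$, $t$ and the inner weights, with no poles at roots of unity in $t$, such that for all framings, co-framings and generic $\zeta,\zeta'$,
\[
\frac{\wh Z^{\zeta'}}{\wh Z^\zeta}=\Exp\Biggl(\sum_{\beta\in\Delta_+}\frac{\sgn(\zeta'\cdot\beta)-\sgn(\zeta\cdot\beta)}2\cdot\frac{t^{r\cdot\beta}-t^{r'\cdot\beta}}{1-t}\,\Omega_\beta\,p^\beta\Biggr).
\]
For a primitive root we have
\[
\Omega_\beta=\frac{t-q}{1-q}\,t^{-\dim X_\beta/2}\chi_t(X_\beta).
\]
In particular $\Omega_\beta=(t-q)/(1-q)$ for every real root.
\end{thm}

The product is thus completely explicit in all finite $ADE$ types.
It is also explicit in all affine types when $r\cdot\delta=r'\cdot\delta$, where $\delta$ is the minimal imaginary root.
Type $A_1$ is the adjoint functional equation of \cite[\S1.3]{OS}, and the chainsaw quiver is treated in Example \ref{ex:chainadj}.
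For non-primitive imaginary roots, $\Omega_\beta$ is determined by \eqref{defA}, but we do not obtain a simpler expression.

Section 2 proves Theorem \ref{thm:fund}, and section 3 deduces Theorem \ref{thm:adj} from it.
Section 4 proves integrality.
Sections 5 and 6 contain the proofs of Theorems \ref{thm:kaji} and \ref{thm:root}.

\section{Framed quiver moduli and Harder--Narasimhan strata}\label{sec:framed}

\subsection{Setting}

Call a representation \emph{unframed} if it vanishes at $\infty$.
In the convention of \cite{OS}, a representation of dimension $(1,d)$ is $\zeta$-stable if $\zeta$ is negative on its non-zero unframed subrepresentations and positive on its non-zero unframed quotients.

Without relations, the moduli space is smooth and projective over the affine quotient.
The coordinate ring of that quotient is generated by traces of closed paths \cite{LP}.
Hence the Euler characteristic of an equivariant coherent sheaf is a rational function whose denominator is a product of factors $1-u_c$.
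We may specialize it to any torus on which all $u_c$ are non-trivial.
The result is the integral defined by localization, as in \cite{OS}.

With relations, $M^\zeta_Q(d)$ is the zero scheme of a section of a vector bundle $E$ on such a smooth space, and $\mc O^{vir}$ pushes forward to $\wedge_{-1}E^\vee$.
We shall also use the excess intersection formula.
If an invariant section of $E$ has a smooth zero scheme $\iota\colon Y\to X$ with normal bundle $\mc N$, then
\begin{equation}\label{excess}
\wedge_{-1}E^\vee=\iota_*\wedge_{-1}(E|_Y/\mc N)^\vee.
\end{equation}

\subsection{Non-abelian localization}

Consider a framed quiver without relations and with independent weights.
For $\alpha=(\epsilon,d)$ with $\epsilon\in\{0,1\}$, let $\MM(\alpha)$ be its space of representations and $G=\prod_{i\in I}\GL(d_i)$.
Let $y_{i,a}$ be the standard characters of the diagonal torus of $G$, and put $y_{\infty,1}=1$.
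For a $G$-stable open set $U$ and a virtual $G$-module $F$, write $\chi^G(U,F)$ for the character of $\sum_j(-1)^j(H^j(U,\mc O)\otimes F)^G$.
Fix $K>0$, and let $\MM(\alpha)^{ss}$ be the semistable locus for the slope
\[
\theta(\epsilon,d)=\frac{\zeta\cdot d}{|d|+K\epsilon}.
\]

\begin{lem}[\cite{TW,HL}]\label{lem:HN}
We have
\[
\chi^G(\MM(\alpha),F)=\sum_{\substack{\alpha^1+\dots+\alpha^s=\alpha\\ \theta(\alpha^1)>\dots>\theta(\alpha^s)}}\chi^L\Bigl(\prod_k\MM(\alpha^k)^{ss},\ F\cdot\mc E\Bigr).
\]
Here $L\subset G$ is the Levi subgroup with blocks of variables $y^1,\dots,y^s$, and
\[
\mc E=\prod_{k\ne l}\frac{\prod_{i\in I}\prod_{a,b}(1-y^k_{i,a}/y^l_{i,b})}{\prod_h\prod_{a,b}(1-u_hy^k_{\out(h),a}/y^l_{\inn(h),b})}
\]
is expanded in the ratios $y^l/y^k$ with $k<l$.
\end{lem}
\proof
We recall the argument.
The representations of a given Harder--Narasimhan type form a smooth stratum $S=G\times_PY$ \cite{R}.
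Here $P$ is the stabilizer of a flag, and $Y$ is a vector bundle over $\prod_k\MM(\alpha^k)^{ss}$.
Its fibre $\MM_+$ consists of the maps from later blocks to earlier ones.
The normal bundle of $S$ has class $\mc N=\MM_--\mathfrak g/\mathfrak p$, where $\MM_-$ consists of the maps in the other direction.

Local cohomology along $S$ is filtered by the sheaves $\det\mc N\otimes\Sym^n\mc N$, placed in degree $\operatorname{codim}S$.
This contributes the stated expansion of $1/\wedge_{-1}\mc N^\vee$.
Passing from $G$-invariants on $S$ to $L$-invariants on the base of $Y$ contributes $\Sym\MM_+^\vee\otimes\wedge_{-1}\mathfrak u^\vee$, where $\mathfrak u$ is the nilradical of $\mathfrak p$.
The product of these contributions is $\mc E$.
All $L$-weights of $\mc N$ and $\MM_+^\vee$ have the form $y^l/y^k$ with $k<l$.
So only finitely many terms have invariants under the centre of $L$.
\endproof

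\subsection{Proof of Theorem \ref{thm:fund}}

Apply Lemma \ref{lem:HN} to $\Gamma$ with the loops $\phi_i$ of weight $t$ added.
Put $m_h=t$ for the inner arrows of $\Gamma$, and take
\[
F=F_\alpha=\prod_{h\in\Gamma_1}\prod_{a,b}(1-m_hu_hy_{\out(h),a}/y_{\inn(h),b}).
\]
The inner arrows give the class of $\mc O^{vir}$, and the others give the matter class.
By Weyl's integration formula, $\chi^G(\MM(0,d),F)=A_d$.

Fix $d$ and take $K$ large.
Then the slopes of the framed dimension vectors $\le(1,d)$ are closer to $0$ than those of all unframed ones.
So a framed block is $\theta$-semistable exactly when it is $\zeta$-stable.
The blocks before it have positive slope, and those after it have negative slope.

The product $F_\alpha\mc E$ equals $\prod_kF_{\alpha^k}$ times cross terms.
A variable $y$ at a vertex $v$ and a variable $y'$ at a vertex $v'$ in a later block contribute $\omega_{vv'}(y/y')\,\omega_{v'v}(y'/y)$, where
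\[
\omega_{vv'}(z)=\Bigl(\frac{1-z}{1-tz}\Bigr)^{\delta_{vv'}}\prod_{h\in\Gamma_1,\ h\colon v\to v'}\frac{1-m_hu_hz}{1-u_hz}.
\]
This contribution is a power series in $y'/y$ with constant term $t^{-\delta_{vv'}}\prod_{h\colon v\to v'}m_h$.

A non-trivial monomial in the ratios $y'/y$ has non-zero degree in the first and in the last block that it involves.
One of these two blocks is unframed.
Its scalars act trivially on $\MM(\alpha^k)$ and on $F_{\alpha^k}$, so the monomial contributes no invariants.
Hence only the constant terms survive.

They give $t^{\langle d^k,d^l\rangle}$ for each pair $k<l$.
In addition they give $(\mu')^{d^k}$ for a block before the framed one, and $\mu^{d^l}$ for a block after it.
Summing over all types, we obtain
\[
A=A_+*A_-,\qquad\sum_d\chi^G(\MM(1,d),F)\,p^d=A_+(\mu'p)*Z^\zeta_{\rm fund}*A_-(\mu p),
\]
where $A_+$ and $A_-$ collect the unframed blocks of positive and of negative slope.
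By uniqueness of the factorization, $A_\pm=A^\zeta_\pm$.

Neither left hand side depends on $\zeta$.
The first equality shows that $W^{\zeta,\zeta'}=A^\zeta_-*(A^{\zeta'}_-)^{-1}$.
Comparing the second for $\zeta$ and $\zeta'$ then gives the theorem.
\qed

\subsection{Decomposition into walls}\label{subsec:walls}

Work up to a fixed order in $p$, and let $\zeta^\pm$ be as in Theorem \ref{thm:adj}(b).
Uniqueness of the factorization gives $A_+^{\zeta^-}=A_+^{\bar\zeta}$ and $A_+^{\zeta^+}=A_+^{\bar\zeta}*A_0^{\bar\zeta}$.
Hence $W^{\zeta^-,\zeta^+}=W(x)$.
Since $W^{\zeta,\zeta''}=W^{\zeta,\zeta'}*W^{\zeta',\zeta''}$, every $W^{\zeta,\zeta'}$ is an ordered product of such factors and their inverses.

The factors can be written without recursion, by the inversion of \cite{R}:
\[
(A_+^\zeta)^{-1}=\sum_{s\ge0}(-1)^s\sum_{d^1,\dots,d^s}A_{d^1}p^{d^1}*\dots*A_{d^s}p^{d^s}.
\]
Here $d^j\ne0$ and $\zeta\cdot(d^1+\dots+d^j)>0$ for all $j$.
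Indeed, after multiplying the right hand side by $A$ on the right, all monomials with $\zeta\cdot d>0$ cancel in pairs.

\section{Wall-crossing formula for the adjoint matter class}

\subsection{Quivers without relations}

\begin{prop}\label{prop:mt}
If all masses equal $t=q^{-1}$, then $Z^\zeta_{\rm fund}=\sum_d\chi_t(M^\zeta_\Gamma(d))\,p^d$.
\end{prop}
\proof
Write $b=(b_h)$ for a representation of $\Gamma$, and put $\phi_\infty=0$.
Now $F_\alpha$ is the Koszul class of the section
\[
(\phi_{\inn(h)}b_h-b_h\phi_{\out(h)})_{h\in\Gamma_1}
\]
on the smooth space of stable pairs $(b,\phi)$.
At a zero, $\phi$ is an endomorphism of the stable representation $(b,\phi)$ that vanishes at $\infty$.
Hence $\phi=0$, and $b$ is stable.

Over the open set where $b$ is stable, the section is linear in $\phi$ and is the infinitesimal action of $G$.
This map is injective with cokernel $t^{-1}TM^\zeta_\Gamma(d)$.
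The assertion follows from \eqref{excess}.
\endproof

Thus Theorem \ref{thm:fund} contains Theorem \ref{thm:adj}(a) for $Q=\Gamma$.

\subsection{The factor of one wall}

Fix a general $\bar\zeta\in\beta^\perp$ and a vertex $*\in I$ with $\beta_*\ne0$.
Keep the inner arrows of $\Gamma$, and replace the others by $k$ framings $\infty\to*$.
In dimension $n\beta\ne0$ the moduli space for $\zeta^+$ is empty.

Let $H_{k,n}$ be the moduli space for $\zeta^-$; it is a smooth model in the sense of \cite{ER}.
It parametrizes $\bar\zeta$-semistable unframed representations $V$ of dimension $n\beta$, together with a map $\C^k\to V_*$ whose image lies in no proper subrepresentation with $\bar\zeta=0$.
Theorem \ref{thm:fund} and Proposition \ref{prop:mt} give
\begin{equation}\label{HW}
\mathsf H_k(x):=\sum_{n\ge0}\chi_t(H_{k,n})\,(-1)^{gn}t^{-gn(n-1)/2}x^n=\frac{W(x)}{W(t^{k\beta_*}x)}.
\end{equation}
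In particular, $\chi_t(H_{k,n})$ does not depend on the weights of the framings.

For $k=1$, \eqref{HW} determines $W(x)$ recursively.
So the denominators of $W(x)$ are products of factors $1-t^j$ and $1-u_c$, for inner closed paths $c$.
By \S\ref{subsec:walls}, the same holds for all $W^{\zeta,\zeta'}$, including $A$.

\subsection{Quivers with relations}

\begin{lem}\label{lem:MB}
Let $X$ be a smooth $\T\times\C^*_t$-variety with proper fixed locus.
Let $\Phi$ be a function of weight $t^{-1}$ whose critical scheme $Y$ is smooth of codimension $2c$, or empty.
Then $\chi_t(X)=t^c\chi_t(Y)$.
\end{lem}
\proof
The form $d\Phi$ is an invariant section of $tT^*X$.
The Hessian identifies $\mc N$ with $t\mc N^\vee$, so the excess bundle is $tT^*Y$.
Apply \eqref{excess} and the identity $\wedge_{-1}E=(-1)^{\operatorname{rk}E}\det E\otimes\wedge_{-1}E^\vee$. We get
\[
\chi_t(X)=\chi\bigl(Y,\ \det(t\mc N^\vee)\otimes\wedge_{-t}T^*Y\bigr).
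\]
The square of the line bundle $t^{-c}\det(t\mc N^\vee)$ is equivariantly trivial.
On the fixed locus this line bundle therefore has trivial weight and Chern character $1$.
By localization and Riemann--Roch it can be omitted.
\endproof

\proof[Proof of Theorem \ref{thm:adj}]
(a) A closed path of $\wh Q$ either lies in $Q$ or has a weight of negative degree in $t$.
So all closed paths have non-trivial weight, and the formula for $\Gamma=\wh Q$ can be specialized.
The Euler form of $\wh Q$ exceeds that of $Q$ by $\rho(d,e)+\rho(e,d)$.
Hence the map $p^d\mapsto t^{-\rho(d,d)}p^d$ carries the product $*$ of $\wh Q$ to that of $Q$, and (a) follows.
This rescaling multiplies $\Omega_n$ by $t^{-n\rho(\beta,\beta)}$.

(b) By (a), up to the required order we have $\wh Z^{\zeta^+}=W(t^{r'\cdot\beta}x)^{-1}*\wh Z^{\zeta^-}*W(t^{r\cdot\beta}x)$.
We now use
\[
p^e*x=t^{\langle e,\beta\rangle-\langle\beta,e\rangle}x*p^e,\qquad
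x^k*p^e=(-1)^{gk}t^{gk(k-1)/2+k\langle\beta,e\rangle}p^{e+k\beta}.
\]
Since $\langle(1,e),\beta\rangle=\langle e,\beta\rangle+r\cdot\beta$ and $\langle\beta,(1,e)\rangle=\langle\beta,e\rangle+r'\cdot\beta$, formula \eqref{defOmega} gives (b).

(c) Let $N$ be the moduli space of $Q$ with its relations forgotten.
Let $s$ be the section of the bundle $E$ on $N$ that cuts out $M^\zeta_Q(d)$.
The total space of $E^\vee$ is an open subset of $M^\zeta_{\wh Q}(d)$, and by assumption it contains all critical points.
On it, $\Phi$ is the pairing with $s$.
So the critical points are the covectors over $s^{-1}(0)$ that annihilate the image of $ds$.
The assumption now says that $ds$ is surjective along $s^{-1}(0)$.
Hence $M^\zeta_Q(d)$ is smooth of the expected dimension, and it is the critical scheme, of codimension $2\rho(d,d)$.
Lemma \ref{lem:MB} finishes the proof.
\endproof

In general, the locus $N=\{\gamma^*=0\}$ is open and closed in the $\C^*_t$-fixed locus of $M^\zeta_{\wh Q}(d)$.
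Its contribution to $\wh Z^\zeta_d$ is $Z^\zeta_d$, because $(1-w^{-1})/(1-t^{-1}w^{-1})=t(1-w)/(1-tw)$.
The remaining fixed components give the correction.

\begin{ex}\label{ex:counter}
Take the arrows $1\to2\to3$ and $\infty\to3$, with the path from $1$ to $3$ as the only relation.
Let $\beta=(1,0,0)$, $\bar\zeta=(0,-1,-1)$ and $d=(1,0,1)$.
All moduli spaces for $\zeta^\pm$ are empty or reduced points.
Both spaces $M_Q^{\zeta^\pm}(d)$ are empty, while $M_Q^{\zeta^-}(d-\beta)$ is a point.
So the left hand side of \cite[Theorem 1.2]{OS} is $0$, and its right hand side is $(t^{-1}-1)/(t-1)=-t^{-1}$.

The quiver $\wh Q$ has the extra arrow $3\to1$.
It gives $\wh Z^{\zeta^+}_d=0$ and $\wh Z^{\zeta^-}_d=t^{-1}$, which restores the formula.
The handsaw results of \cite{OS} involve no relations and are not affected.
\end{ex}

\begin{ex}\label{ex:smooth}
For a Nakajima variety, the critical equations say that the loops $\gamma^*$ form an endomorphism vanishing at $\infty$.
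It is zero by stability, so Theorem \ref{thm:adj}(c) applies.
The Euler form is symmetric and $r=r'$.
Thus $Z^\zeta_d$ is independent of $\zeta$, in agreement with \cite{AKL}.

For the chainsaw quiver, write $\Phi=\tr B_3([B_1,B_2]+zw)$ with $B_3=(\gamma^*)$.
At a critical point $B_3$ commutes with $B_1$ and $B_2$, and we have $B_3z=0$ and $wB_3=0$.
So $V_\infty\oplus\ker B_3$ and the image of $B_3$ are subrepresentations.
If all $\zeta_i<0$, the first is the whole representation. If all $\zeta_i>0$, the second is zero.
In both chambers $B_3=0$, and Theorem \ref{thm:adj}(c) applies.
\end{ex}

\section{Integrality}

In this section we assume the hypotheses of Theorem \ref{thm:int}.
Let $\e$ be a primitive $k$-th root of unity.
A rational function is \emph{regular at $\e$} if it has no pole along the divisor $t=\e$.
All elements of $\mc R$ are regular at $\e$, and $\mc R$ is stable under the $\psi_j$.

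\subsection{Evaluation at a root of unity}

The following argument uses the Koszul complex of a vector field, as in \cite{CL}.
We choose a vector field that is rescaled by a cyclic permutation of the framings.

\begin{prop}\label{prop:cyclic}
The series $\mathsf H_k$ has coefficients in $\mc R$, and
\[
\mathsf H_k|_{t=\e}=(\psi_k\mathsf H_1)|_{t=\e}.
\]
\end{prop}
\proof
Write $H=H_{k,n}$, and let $C\subset H$ be the critical locus of $\Phi$.
The group $\GL(k)$ acts on the framings and preserves $\Phi$.

\emph{Step 1: denominators.}
Choose finitely many traces $f_j=\tr c_j$ with $u_{c_j}|_\T\ne1$ that have the same common zeros as all such traces.
Let $R$ be the polynomial ring on the $f_j$.
By (H2), the $f_j$ vanish simultaneously on the image of $C$ in the affine quotient only at the origin.
By (H1) and the graded Nakayama lemma, this image is finite over $\operatorname{Spec}R$.
Hence the cohomology of a coherent sheaf supported on $C$ is a finitely generated $R$-module.

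The character of a finitely generated equivariant $R$-module $U$ is
\begin{equation}\label{tor}
\sum_i(-1)^i\operatorname{ch}\operatorname{Tor}^R_i(U,\C)\Big/\prod_j(1-u_{c_j}).
\end{equation}
The complex $\mc K_H=(\bigoplus_at^a\wedge^aT^*H,\ d\Phi\wedge)$ is equivariant, and it is exact outside $C$.
Applying \eqref{tor} to the cohomology of its cohomology sheaves gives $\chi_t(H)\in\mc R$.

\emph{Step 2: a vector field.}
Let $\xi=\operatorname{diag}(1,\e,\dots,\e^{k-1})\in\mathfrak{gl}(k)$, viewed as a vector field on $H$.
Its zero scheme $Y$ is the fixed locus of the torus generated by $\xi$, so it is smooth.
This torus has $k$ distinct characters on $\C^k$.

At a fixed point, $V$ is the direct sum of its weight spaces.
They are subrepresentations with $\bar\zeta=0$, and by stability only those $k$ characters occur.
Each summand, with its framing vector, is a point of some $H_{1,n_j}$.
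Conversely, a direct sum of such points is stable, because subrepresentations with $\bar\zeta=0$ are closed under intersection. Thus
\[
Y=\bigsqcup_{n_1+\dots+n_k=n}H_{1,n_1}\times\dots\times H_{1,n_k}.
\]

A cyclic permutation matrix $\sigma\in\GL(k)$ conjugates $\xi$ to $\e^{\pm1}\xi$.
Choose its direction so that the contraction
\[
\iota_\xi\colon t^a\wedge^aT^*H\to t^{a-1}\wedge^{a-1}T^*H
\]
commutes with $(\sigma,\e)\in\GL(k)\times\C^*_t$.
Then $\iota_\xi$ is equivariant for the group $G'$ generated by $\T$ and $(\sigma,\e)$.
It anticommutes with $d\Phi\wedge$, since $\xi\Phi=0$.

Consider the $\Z/2$-graded complex with differential $d\Phi\wedge+\iota_\xi$.
Restriction of forms to $Y$ is a quasi-isomorphism for $\iota_\xi$, as one sees in local coordinates in which $\xi$ is diagonal.
So the first spectral sequence identifies the cohomology of this complex with that of $\mc K_Y$.
The second spectral sequence starts from the cohomology of $\mc K_H$. Therefore
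\[
\sum_a(-1)^a[\mc H^a(\mc K_H)]=\sum_a(-1)^a[\mc H^a(\mc K_Y)]
\]
in the Grothendieck group of $G'$-equivariant coherent sheaves supported on $C$.

The $f_j$ are $\GL(k)$-invariant.
So by \eqref{tor}, the traces of $(\sigma,\tau,t)$, with $\tau\in\T$, on the Euler characteristics of $\mc K_H$ and $\mc K_Y$ are rational functions that agree at $t=\e$.

\emph{Step 3: the two traces.}
The matrix $\sigma$ is diagonalizable, and $\chi_t(H)$ does not depend on the weights of the framings.
So the first trace is $\chi_t(H)$.

By (H1), the groups $H^b(Y,\wedge^aT^*Y)$ have finite-dimensional weight spaces, and the second trace can be computed on them.
The element $\sigma$ permutes the pieces of $Y$.
It preserves only the one with $n_1=\dots=n_k$, so the trace is $0$ unless $k\mid n$.

Let $n=km$.
The K\"unneth formula identifies the cohomology of that piece with $U^{\otimes k}$, where
\[
U=\bigoplus_{a,b}t^aH^b(H_{1,m},\wedge^aT^*H_{1,m})
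\]
has parity $a+b$.
On $U^{\otimes k}$, $\sigma$ is the cyclic permutation.
The supertrace of $(\sigma,\tau,t)$ on $U^{\otimes k}$ is the supertrace of $(\tau^k,t^k)$ on $U$, which is $\psi_k\chi_t(H_{1,m})$.

It remains to compare the signs in \eqref{HW}.
For $n=km$ we have $\e^{n(n-1)/2}=(-1)^{(k-1)m}$.
Hence $(-1)^{gn}\e^{-gn(n-1)/2}=(-1)^{gm}$, as required.
\endproof

\subsection{Proof of Theorem \ref{thm:int}}

Put $L_n=\Omega_n/(1-t)$ and $\log W(x)=\sum_n\ell_nx^n$, so that $\ell_n=\sum_{j\mid n}\psi_j(L_{n/j})/j$.
By \eqref{HW},
\[
\mathsf H_1=\Exp\Bigl(\sum_n(1-t^{n\beta_*})L_nx^n\Bigr).
\]
Hence $(1-t^{n\beta_*})L_n\in\mc R\otimes\mathbb Q$.
Expand along the cocharacter of (H1).
The series $\mathsf H_1$ has integer coefficients, so its plethystic logarithm does too.
After clearing the denominators $1-u_c$, we conclude that
\begin{equation}\label{almost}
(1+t+\dots+t^{n\beta_*-1})\,\Omega_n\in\mc R.
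\end{equation}
The polynomial in \eqref{almost} is monic, and its roots are simple roots of unity other than $1$.
So it suffices to show that $L_n$ is regular at $\e$ for every $k>1$.

Take logarithms in Proposition \ref{prop:cyclic}, and put $\ell_{n/k}=0$ if $k\nmid n$. The functions
\[
(1-t^{kn\beta_*})\,\ell_n\qquad\text{and}\qquad(1-t^{n\beta_*})\,\psi_k\ell_{n/k}
\]
are regular at $\e$ and agree there.
The factor $1-t^{kn\beta_*}$ has a simple zero at $\e$.
If $k\mid n$, its quotient by $1-t^{n\beta_*}$ takes the value $k$ at $\e$.
In all cases it follows that
\[
\ell_n-\frac1k\psi_k\ell_{n/k}=\sum_{j\mid n,\ k\nmid j}\frac{\psi_j\Omega_{n/j}}{j\,(1-t^j)}
\]
is regular at $\e$.
By induction on $n$, the terms with $j>1$ are regular at $\e$.
The term with $j=1$ is $L_n$, so it is regular too.
\qed

\begin{rem}\label{rem:sharp}
Let $Q$ have inner arrows $1\to5\to2$, $3\to6\to4$, $1\to4$ and $3\to2$, with the two paths of length two as relations.
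Let $\T$ be trivial.
Then $\wh Q$ satisfies (H1), and it has a cycle $1\to4\to3\to2\to1$ of weight $t^{-2}$.
If $\beta$ is the sum of these four vertices, $H_{1,1}$ is the affine line whose coordinate is the trace of this cycle.
Up to a signed power of $t$, we get $\Omega_1=(1-t^{-1})/(1-t^{-2})$.
This has a pole at $t=-1$, so (H2) is needed.
\end{rem}

\section{Quivers with disjoint cycles}

Under the assumption of Theorem \ref{thm:kaji}, each strongly connected component of the inner part of $\Gamma$ is a point or a single cycle.

\subsection{The constant term}

\begin{lem}\label{lem:A}
The series $A$ equals the product in Theorem \ref{thm:kaji}.
\end{lem}
\proof
If a monomial $\prod_hu_h^{n_h}$ occurs in \eqref{defA}, then $(n_h)$ is a flow that is conserved at each vertex.
So $n_h=0$ for every arrow that lies on no cycle.
Hence $A$ is the ordinary product of the series of the strongly connected components.

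We use the Cauchy identity and the orthogonality of Hall--Littlewood polynomials in $d$ variables \cite[III.4 and VI.9]{Mac}:
\begin{gather*}
\prod_{a,b}\frac{1-tuy_ay'_b}{1-uy_ay'_b}=\sum_\lambda u^{|\lambda|}P_\lambda(y;t)Q_\lambda(y';t),\\
\frac1{d!}\CT\Bigl(P_\lambda(y;t)Q_\nu(y^{-1};t)\frac{\prod_{a\ne b}(1-y_a/y_b)}{\prod_{a,b}(1-ty_a/y_b)}\Bigr)=\frac{\delta_{\lambda\nu}}{(t;t)_{d-\ell(\lambda)}}\qquad(\ell(\lambda)\le d).
\end{gather*}
A point contributes $\sum_dp_i^d/(t;t)_d=1/(p_i;t)_\infty$.
On a cycle $C$ all arrows must carry the same partition. So $C$ contributes
\[
\sum_\lambda u_C^{|\lambda|}p_C^{\ell(\lambda)}\prod_{i\in C}\frac1{(p_i;t)_\infty}
=\frac1{(u_Cp_C;u_C)_\infty}\prod_{i\in C}\frac1{(p_i;t)_\infty}.
\]
This proves the lemma.
\endproof

\subsection{Combinatorial description of fixed points}

Theorem \ref{thm:kaji} follows from Theorem \ref{thm:fund}, Lemma \ref{lem:A} and the next proposition.

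\begin{prop}
We have $Z^\zeta_{\rm fund}=F_\Gamma$ if all $\zeta_i<0$, and $Z^\zeta_{\rm fund}=F_{\Gamma^{op}}$ if all $\zeta_i>0$.
\end{prop}
\proof
Transposing all maps reduces the second case to the first.
In the first case, stability means that $V$ is generated by $V_\infty$.
Closed paths have non-trivial weight, so the co-framings vanish at a torus fixed point.
Thus $\bigoplus_{i\in I}V_i$ is a graded quotient of the module with basis $\phi^s\pi$, where $s\ge0$ and $\pi\in\mc P$.

A path never returns to a strongly connected component that it has left.
It is therefore determined by its multiset of arrows, and the weights $t^su_\pi$ are distinct.
It follows that the fixed points are isolated and reduced.
They correspond to the functions $k$ in $F_\Gamma$, and
\[
\mc V_i=\sum_{\inn(\pi)=i}u_\pi(1+t+\dots+t^{k_\pi-1}).
\]

By virtual localization \cite{Qu}, a fixed point contributes $\prod_w(1-w)^{-c_w}$, where
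\begin{align*}
\sum_wc_ww={}&\sum_{h\text{ not inner}}(1-m_h)u_h\mc V_{\out(h)}\mc V_{\inn(h)}^\vee
+(1-t)\Bigl(\sum_{h\text{ inner}}u_h\mc V_{\out(h)}\mc V_{\inn(h)}^\vee-\sum_{i\in I}\mc V_i\mc V_i^\vee\Bigr)\\
={}&\sum_{i\in I}\mc V_i^\vee\sum_{\inn(\pi')=i}(t^{k_{\pi'}}-m_{\pi'})u_{\pi'}+\sum_{i\in I}\sum_{h\colon i\to\infty}(1-m_h)u_h\mc V_i.
\end{align*}
The second line follows from $(1-t)\mc V_i=\sum_\pi(1-t^{k_\pi})u_\pi$.
It contains no trivial weight, because the $u_\pi$ are distinct and $k_{h\pi}\le k_\pi$.
Expanding it gives the term of $F_\Gamma$ indexed by $k$.
\endproof

\begin{ex}\label{ex:chainfund}
For one vertex without a loop, multiply the coefficient of $p^n$ by $t^{n(n-1)/2}$.
This turns $*$ into the ordinary product and $A$ into $(-p;t)_\infty$, and we get the Kajihara transformation.

For a cycle of length $N$, with $u_h=\kappa^{-1}$ and $t=q^{-1}$, Lemma \ref{lem:A} reads
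\[
A=(p_1\cdots p_N;\kappa^N)_\infty\sum_{l\in\Z^N_{\ge0}}\prod_i\frac{q^{l_i(l_i+1)/2}(-p_i)^{l_i}}{(q;q)_{l_i}}.
\]
The vector $(1,\dots,1)$ pairs to zero with every $d$.
Also $-\langle d,d\rangle$ is the eigenvalue on $p^d$ of the operator $\Delta$ of \cite{OS}.
In Theorem \ref{thm:fund}, multiply the coefficient of $p^d$ by $q^{\langle d,d\rangle/2}$, and use
\[
\langle d,l\rangle-\langle l,d\rangle=\sum_i(l_{i+1}-l_{i-1})d_i.
\]
The result is the equation conjectured in \cite[\S1.2]{OS}.
Our $\mu_i$ and $\mu'_i$ are the quantities written $\mu_i/e_i$ and $e_{i+1}/\nu_{i+1}$ there.
\end{ex}

\section{Wall-crossing formula for root systems}

\subsection{Proof of Theorem \ref{thm:root}}

For $Q=\Gamma[\phi]$ we have $\langle d,e\rangle=0$, so $*$ is the ordinary product.
Write $A=\Exp(\sum_d\Omega_dp^d/(1-t))$.
The factors $A^\zeta_\pm$ and $A^\zeta_0$ are obtained by restricting this sum.
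So Theorem \ref{thm:adj}(a) gives the stated formula, with a sum over all $d\ne0$, and $\Omega_{n\beta}$ is the invariant $\Omega_n$ of the wall $\beta^\perp$.

The inner arrows of $\wh Q$ are $\phi_i$, $h$ and $h^*$, of weights $q^{-1}$, $u_h$ and $q/(tu_h)$.
An unframed critical point of $\Phi$ is a $\Pi$-module with an endomorphism $\phi$.
The cocharacter $(u_h,q,t)=(s,s^{-1},s^{-3})$ verifies (H1).
The cocharacter $(s,s^2,1)$ is non-trivial on the powers of $\phi_i$ and on the closed paths in the arrows $h,h^*$.
If their traces vanish, then $\phi$ and the $\Pi$-module are nilpotent.
Since they commute, (H2) holds.
Theorem \ref{thm:int} gives the statement about poles.

Fix a primitive $\beta$ and a general $\bar\zeta\in\beta^\perp$.
A critical point is $\bar\zeta$-semistable if and only if its $\Pi$-module is, since $\phi$ preserves the Harder--Narasimhan filtration.
Let $(\ ,\ )$ be the Cartan form. We use two known facts.
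\begin{itemize}
\item A $\bar\zeta$-stable $\Pi$-module of dimension $d\in\Z_{>0}\beta$ exists only if $d$ is a root, and it does exist if $d=\beta$ is a root. This is a case of \cite[Theorem 1.3]{BS}, since in bounded dimension $\bar\zeta$ may be taken integral.
\item For $\Pi$-modules $S,S'$ we have, by \cite[Lemma 1]{C},
\[
\dim\operatorname{Ext}^1(S,S')=\dim\operatorname{Hom}(S,S')+\dim\operatorname{Hom}(S',S)-(\dim S,\dim S').
\]
\end{itemize}
In the variables of $Q$, formula \eqref{HW} for $\wh Q$ reads
\begin{equation}\label{HWQ}
\sum_nt^{-\rho(n\beta,n\beta)}\chi_t(H_{1,n})\,x^n=\Exp\Bigl(\sum_n\frac{1-t^{n\beta_*}}{1-t}\,\Omega_{n\beta}x^n\Bigr),
\end{equation}
and $\dim H_{1,n}=2\rho(n\beta,n\beta)+n\beta_*$.

Suppose that $\beta$ is not a root. Then no multiple of $\beta$ is a root.
So $\Phi$ has no critical point on $H_{1,n}$ for $n>0$.
Lemma \ref{lem:MB} and \eqref{HWQ} give $\Omega_{n\beta}=0$.

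Suppose that $\beta$ is a root.
In dimension $\beta$, semistable modules are stable, $X_\beta$ is smooth, and $\phi$ is a scalar.
The critical scheme in $H_{1,1}$ is thus a $\mathbb P^{\beta_*-1}$-bundle over $\mathbb A^1\times X_\beta$.
Its codimension is $2\rho(\beta,\beta)-\dim X_\beta$.
Since $\chi_t(\mathbb A^1)=(t-q)/(1-q)$, Lemma \ref{lem:MB} and \eqref{HWQ} give the formula for $\Omega_\beta$.

All multiples of an imaginary root are roots.
So it remains to treat a real root $\beta$, for which $(\beta,\beta)=2$.
By the two facts, there is exactly one stable module $S$ with dimension in $\Z_{>0}\beta$, and $\operatorname{Ext}^1(S,S)=0$.
Hence every semistable module of dimension $n\beta$ is isomorphic to $S\otimes\C^n$.
This module has no self-extensions, so its orbit is an open subscheme of the scheme of $\Pi$-modules.

The critical scheme in $H_{1,n}$ therefore parametrizes an endomorphism of $\C^n$ together with $\beta_*$ generating vectors.
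This is the space $H_{\beta_*,n}$ for the quiver with one loop of weight $q^{-1}$.
It is smooth of dimension $n\beta_*$, so its codimension is $2\rho(n\beta,n\beta)$.
The torus acts on the vectors through a lift of its action to $S$, and these weights do not affect \eqref{HW}.

By Lemma \ref{lem:A}, the series of the one-loop quiver is
\[
A_{\rm loop}(x)=\Exp\Bigl(\frac{(t-q)\,x}{(1-q)(1-t)}\Bigr).
\]
By Lemma \ref{lem:MB}, the left hand side of \eqref{HWQ} equals $A_{\rm loop}(x)/A_{\rm loop}(t^{\beta_*}x)$.
Thus $\Omega_\beta=(t-q)/(1-q)$, and $\Omega_{n\beta}=0$ for $n>1$.
\qed

\subsection{The chainsaw quiver}

\begin{ex}\label{ex:chainadj}
For the chainsaw quiver we have $r'_i=r_{i+1}$.
So $r\cdot\delta=r'\cdot\delta$, and the imaginary roots drop out of Theorem \ref{thm:root}.
By Example \ref{ex:smooth}, the partition functions of \cite{OS} satisfy
\[
\frac{\check Z_{\rm adj}}{Z_{\rm adj}}=\prod_{\beta\in\Delta_+\text{ real}}\frac{(qt^{r\cdot\beta}p^\beta;q,t)_\infty\,(t^{r'\cdot\beta+1}p^\beta;q,t)_\infty}{(t^{r\cdot\beta+1}p^\beta;q,t)_\infty\,(qt^{r'\cdot\beta}p^\beta;q,t)_\infty}.
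\]
The ratio is $1$ when all $r_i$ are equal, as conjectured in \cite[\S1.2]{OS}.
For general $r$, this is the formula derived there conditionally, with $Z$ and $\check Z$ interchanged.
Our ordering agrees with the handsaw formula in \cite[\S1.3]{OS}.
\end{ex}

\end{document}
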